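\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Es}{\mathcal{E}_{\rm SIC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{L\"uders Channels and the Rigidity of Symmetric Informationally Complete Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeBrota and Stacey showed that a minimal informationally complete measurement is symmetric (a SIC) exactly when its L\"uders channel equals one particular depolarizing channel. We show that a single eigenvalue of the channel, the second largest $\eta$, identifies SICs robustly among all measurements. Any measurement with $n$ outcomes, in any dimension, has $\eta\geq1/(1+\sqrt n)$, with equality only for a SIC. In dimension $d$, the excess of $\eta$ over $1/(d+1)$ bounds the distance to the SIC channel and, when $n=d^2$, to the SIC Gram matrix. The condition $\eta<1/d$ forces informational completeness, and this threshold is sharp for every $d$. We also prove DeBrota and Stacey's conjecture on average output entropy.
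\end{abstract}
\maketitle

\section{Introduction}

By a \textit{measurement} on a Hilbert space of dimension $d\geq2$ we mean a list of nonzero positive semidefinite operators $E_1,\ldots,E_n$, $n\geq2$, whose sum is $I$. It is \textit{informationally complete} (IC) if the $E_i$ span the space of operators, and it is a \textit{MIC} if in addition $n=d^2$. It is \textit{rank-1} if every $E_i$ is a multiple of a rank-1 projector $\Pi_i$. A rank-1 measurement with $E_i=\frac dn\Pi_i$ and with $\tr\Pi_i\Pi_j$ constant for $i\neq j$ is an \textit{equiangular tight frame} (ETF). An ETF with $n=d^2$ is a \textit{SIC}~\cite{Zauner,Renes}, and its common overlap is $1/(d+1)$.

Suppose that Alice measures a system, updates her state by the L\"uders rule, and averages over the outcomes. The result is the \textit{L\"uders channel}
\begin{equation}
\E(Y)=\sum_iK_iYK_i,\qquad K_i:=\sqrt{E_i}.
\end{equation}
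For a SIC this is
\begin{equation}
\Es(Y)=\frac{(\tr Y)I+Y}{d+1},
\end{equation}
and we use this formula to define $\Es$ in every dimension.

DeBrota and Stacey~\cite{DS} proved that a MIC with $\E=\Es$ must be a SIC. Pandey \textit{et al.}~\cite{Pandey} reached an equivalent result through the entanglement-breaking rank, which was later identified with the least size of a weighted 2-design~\cite{IKM} and studied for other depolarizing channels~\cite{Yakymenko}. Related characterizations appear in~\cite{Scott,AFZ,GA}. Each of these starts from an exact operator identity. A proof that SICs exist in all dimensions has recently been announced by Radchenko and Wheeler, building on~\cite{AFK,RW} (see the account in~\cite{Varadarajan}). Our proofs do not use it. Our question is how little Alice needs to know about her channel in order to recognize a SIC, and what she can conclude when the match is inexact.

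With respect to the Hilbert--Schmidt inner product, whose norm we write $\|\cdot\|$, the map $\E$ is self-adjoint and fixes $I$. It is positive semidefinite, because $\langle Y,K_iYK_i\rangle=\|K_i^{1/2}YK_i^{1/2}\|^2$. Let $\eta$ be its largest eigenvalue on the traceless operators. Then $\eta$ is the largest fraction of the Hilbert--Schmidt distance between two states that can survive the measurement. For rank-1 measurements, $1-\eta$ is the spectral gap of the Berezin transform~\cite{IKPS}. The opposite end of the spectrum has been used to compare covariant MICs with SICs~\cite{ZhuWang}, and SICs can also be certified robustly from prepare-and-measure statistics~\cite{Rico}. Here we work from $\eta$ alone, with no assumption on ranks, weights, covariance or completeness.

We fix the following notation:
\begin{equation}
\begin{gathered}
e_i=\tr E_i,\qquad \tau_i=\tr K_i,\qquad r=\frac1d\sum_i\tau_i^2,\\
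Z_i=\tau_iK_i-E_i,\qquad Z=\sum_iZ_i.
\end{gathered}
\end{equation}
No eigenvalue of $K_i$ exceeds $\tau_i$, so $Z_i\geq0$. Its trace $f_i:=\tau_i^2-e_i$ vanishes exactly when $K_i$ has rank 1. Since $\sum_ie_i=d$, we have $r\geq1$, with equality exactly for rank-1 measurements.

Write $\Tr$ for the trace of a superoperator. The map $Y\mapsto AYB$ has trace $(\tr A)(\tr B)$, so $\Tr\E=dr$ and $dr-1\leq(d^2-1)\eta$. This standard trace argument (compare~\cite{Scott,Barnum}) lets us write
\begin{equation}\label{eps}
\eta=\frac{1+\eps}{d+1},\qquad 0\leq d(r-1)\leq(d-1)\eps.
\end{equation}

The linear involution on superoperators that exchanges $Y\mapsto AYB$ with $Y\mapsto(\tr BY)A$ is called \textit{reshuffling}. It takes a map to its Choi matrix, so a map is completely positive iff its reshuffling is positive semidefinite. We write $\Phi\leq_{\rm cp}\Psi$ when $\Psi-\Phi$ is completely positive. Reshuffling fixes $\Es$ and takes $\E$ to
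\begin{equation}
\C(Y)=\sum_i(\tr K_iY)K_i.
\end{equation}
For rank-1 measurements, $\C=\E$. In general, $\C$ has the same nonzero spectrum as the Gram matrix $\Gamma_{ij}=\tr K_iK_j$, and
\begin{equation}\label{second}
\Tr\C^2=\tr\Gamma^2=\Tr\E^2\leq1+\eta(dr-1).
\end{equation}
The inequality holds because the eigenvalues of $\E$ on traceless operators lie in $[0,\eta]$ and sum to $dr-1$.

Our main tool is a sum-of-squares identity. It extends an idea of Weiner~\cite{Weiner}, who used a basis for the operators missed by $d$ mutually unbiased bases as a set of Kraus operators.

\begin{lemma}\label{lem}
For every measurement there are Hermitian operators $X_a$ such that, for all $Y$,
\begin{align}
\E(Y)&=\eta Y+\tfrac{1-\eta}{d}(\tr Y)I-\sum_a(\tr X_aY)X_a,\label{a}\\
\C(Y)&=\eta(\tr Y)I+\tfrac{1-\eta}{d}Y-\sum_aX_aYX_a.\label{b}
\end{align}
They satisfy $\sum_aX_a^2=\gamma I-Z$, where
\begin{equation}\label{gamma}
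\gamma:=\frac{1-\eta}{d}-(1-d\eta)=\frac{d-1}{d}\,\eps.
\end{equation}
Moreover, for Hermitian $Y$,
\begin{equation}\label{sos}
\begin{split}
\sum_i(\tr K_iY)^2={}&\eta(\tr Y)^2+(1-d\eta)\tr Y^2\\
&+\tr ZY^2+\frac12\sum_a\|[X_a,Y]\|^2.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The map $Y\mapsto\eta Y+\frac{1-\eta}{d}(\tr Y)I-\E(Y)$ annihilates $I$, and it is positive semidefinite by the definition of $\eta$. It preserves Hermiticity, so it has an orthonormal basis of Hermitian eigenvectors. Multiplying each by the square root of its eigenvalue gives operators $X_a$ satisfying \eqref{a}. Reshuffling \eqref{a} gives \eqref{b}.

Now $\C(I)=\sum_i\tau_iK_i=I+Z$. Setting $Y=I$ in \eqref{b} therefore gives $\sum_aX_a^2=\gamma I-Z$. Finally, take the inner product of \eqref{b} with a Hermitian $Y$ and substitute
\begin{equation*}
\tr X_aYX_aY=\tr X_a^2Y^2-\tfrac12\|[X_a,Y]\|^2
\end{equation*}
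to obtain \eqref{sos}.
\end{proof}

Two-sided spectral estimates are routinely converted into estimates in the completely positive order~\cite{BHH}. The lemma shows that for L\"uders channels an upper bound on the spectrum is enough.

\begin{theorem}\label{main}
Every measurement in dimension $d$ satisfies
\begin{equation}\label{sandwich}
(1-d\eps)\,\Es\;\leq_{\rm cp}\;\E\;\leq_{\rm cp}\;(1+d\eps)\,\Es,
\end{equation}
and, for all Hermitian $Y$,
\begin{equation}\label{frame}
\sum_i\frac{(\tr E_iY)^2}{e_i}\geq(1-d\eta)\tr Y^2.
\end{equation}
In particular, if $\eta<1/d$ then the measurement is IC and $n\geq d^2$. For every $d$ and every $\eta\in[\frac1{d+1},\frac1d]$, the constants $1-d\eps$ and $1-d\eta$ are the best possible.
\end{theorem}
\begin{proof}
The Choi matrices in question are self-adjoint and preserve Hermiticity, so it suffices to compare them on Hermitian $Y$. The left side of \eqref{sos} is $\langle Y,\C(Y)\rangle$, and the last two terms on its right side are nonnegative. The lower bound in \eqref{sandwich} then follows from
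\begin{equation*}
\eta\geq1-d\eta=\frac{1-d\eps}{d+1}.
\end{equation*}
For the upper bound, the Cauchy--Schwarz inequality gives $-\tr X_aYX_aY\leq\tr X_a^2Y^2$. Hence \eqref{b} implies
\begin{equation*}
\langle Y,\C(Y)\rangle\leq\eta(\tr Y)^2+(1-d\eta+2\gamma)\tr Y^2.
\end{equation*}
Both coefficients are at most $(1+d\eps)/(d+1)$, because $\gamma\leq d\eps/(d+1)$.

Next, $\tau_i\tr K_iY=\tr E_iY+\tr Z_iY$ and
\begin{equation}\label{zcs}
(\tr Z_iY)^2\leq f_i\tr Z_iY^2.
\end{equation}
As $\tau_i^2=e_i+f_i$, another use of Cauchy--Schwarz gives
\begin{equation*}
(\tr K_iY)^2\leq\frac{(\tr E_iY)^2}{e_i}+\tr Z_iY^2.
\end{equation*}
Sum over $i$ and compare with \eqref{sos}. The terms $\tr ZY^2$ cancel, and \eqref{frame} follows. When $\eta<1/d$, it shows that no nonzero Hermitian operator is orthogonal to all the $E_i$.

To see that the constants are optimal, fix $p\in[\frac d{d+1},1]$ and an orthonormal basis $\{|k\rangle\}$. Let $x$ run over the $3^d$ unit vectors whose entries are $d^{-1/2}$ times cube roots of unity. Form the measurement with elements $pd\,3^{-d}|x\rangle\langle x|$ and, if $p<1$, $(1-p)|k\rangle\langle k|$. The average of $x_jx_l\bar x_k\bar x_m$ is $d^{-2}$ when $\{j,l\}=\{k,m\}$ as multisets, and is zero otherwise. So $\E=\C$ multiplies off-diagonal matrices by $p/d$ and traceless diagonal matrices by $1-p$. Thus $\eta=p/d$, and traceless diagonal matrices attain equality in both lower bounds.
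\end{proof}

\begin{remark}
At $p=1$ this example has $\eta=1/d$ and is not IC, so the threshold is sharp in every dimension. When $d$ is a prime power, choosing uniformly among $d$ mutually unbiased bases~\cite{WF} gives a second such example, with exactly $d^2$ outcomes. It is a limit of MICs, so the factor $d$ in $1-d\eps$ cannot be reduced even among MICs.
\end{remark}

Theorem~\ref{main} is most informative for $\eps<1/d$. For $d^2$ outcomes we can also control the measurement operators, with a tolerance that does not depend on the dimension.

\begin{theorem}\label{gram}
If $n=d^2$ and $\eps\leq1$, then $r\leq1+\eps$ and
\begin{equation}\label{grambound}
\sum_{i,j}\left(\tr\sqrt{E_i}\sqrt{E_j}-\frac{d\delta_{ij}+1}{d(d+1)}\right)^{\!2}\leq36\,\eps.
\end{equation}
In particular, $\eps=0$ iff the measurement is a SIC.
\end{theorem}

The proof is in Appendix A. The case $\eps=0$ contains Theorem 1 of~\cite{DS}. The sum has about $d^4$ off-diagonal terms with target value about $d^{-2}$, so \eqref{grambound} says that the overlaps have mean square relative error $O(\eps)$. No bound of smaller order in $\eps$ holds uniformly in $d$. Indeed, $d$ mutually unbiased bases have $\eps=1/d$, and their orthogonal pairs alone contribute $(d-1)/(d+1)^2\geq2\eps/9$.

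\section{L\"uders Channels with Few Outcomes}

How well can Alice imitate the SIC channel with fewer than $d^2$ outcomes? By Theorem~\ref{main}, giving up even one outcome raises $\eta$ to at least $1/d$. We first describe what happens at this threshold. Call a Hermitian operator \textit{invisible} if it is orthogonal to every $E_i$.

\begin{prop}\label{threshold}
A measurement that has $\eta=1/d$ and is not IC is rank-1, and its invisible operators commute with one another. Consequently $n\geq d^2-d+1$.
\end{prop}
\begin{proof}
Let $Y\neq0$ be invisible. Then $\tr Y=0$, and \eqref{zcs} gives
\begin{equation*}
(\tr K_iY)^2=\frac{(\tr Z_iY)^2}{\tau_i^2}\leq\frac{f_i}{\tau_i^2}\tr Z_iY^2.
\end{equation*}
Since $f_i<\tau_i^2$, this is compatible with \eqref{sos} only if $Z_iY=0$ for all $i$ and $[X_a,Y]=0$ for all $a$.

Let $P$ be the spectral projector of $Y$ for a nonzero eigenvalue. Then $Z_iP=0$ and $\sum_aX_aPX_a=\gamma P$, so \eqref{b} and \eqref{gamma} give $\C(P)=(\tr P)I/d$. With $k_i=\tr K_iP/\tr P$, this reads $\sum_ik_iK_i=I/d$. Taking inner products with $I$ and with $P$,
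\begin{equation*}
\sum_ik_i\tau_i=1,\qquad\sum_ik_i^2=\frac1d.
\end{equation*}
If $K_i$ has rank at least 2, then $Z_i$ and $K_i$ have the same support, and so $k_i=0$. By Cauchy--Schwarz, the numbers $\tau_i^2=e_i$ belonging to the rank-1 elements sum to at least $d$. There are therefore no other elements.

Now $\E(Y)=\C(Y)=0$, and \eqref{a} places $Y$ in the span of the $X_a$. Every invisible operator commutes with the $X_a$, and hence with $Y$. Commuting traceless Hermitian operators span at most $d-1$ dimensions, which gives the bound on $n$.
\end{proof}

For $d$ mutually unbiased bases the invisible operators span exactly $d-1$ dimensions, and their common eigenbasis is a further unbiased basis. This special case is Weiner's completion theorem~\cite{Weiner}.

Our next result characterizes SICs without reference to the dimension. It also extends the existence criterion of~\cite{DS} to other ETFs. For rank-1 measurements the inequality in part (ii) is a form of the Welch bound~\cite{Welch}. The new point is that elements of higher rank cannot improve on it.

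\begin{theorem}\label{outcomes}
Consider a measurement with $n$ outcomes.

(i) In any dimension, $\eta\geq1/(1+\sqrt n)$. Equality holds iff $n=d^2$ and the measurement is a SIC.

(ii) If $d(d+1)/2\leq n\leq d^2$, then $\eta\geq(d-1)/(n-1)$. Equality holds iff the measurement is an ETF.
\end{theorem}
\begin{proof}
The positive semidefinite map $\C$ has trace $d$ and rank at most $n$. If $c$ is its largest eigenvalue, then
\begin{equation*}
\Tr\C^2\geq c^2+\frac{(d-c)^2}{n-1}.
\end{equation*}
The right side increases with $c$ for $c\geq d/n$. We have $c\geq\langle I,\C(I)\rangle/d=r$. We also have $r\geq d/n$, by Cauchy--Schwarz and $\sum_i\tau_i\geq\sum_ie_i=d$. So $c$ may be replaced by $r$, and \eqref{second} yields
\begin{equation}\label{Q}
(n-1)\eta(dr-1)\geq Q,
\end{equation}
where $Q:=(n-1)(r^2-1)+(d-r)^2$.

(i) Put $s=\sqrt n$. If $d\leq s$, the claim follows from \eqref{eps} and Theorem~\ref{gram}. If $d>s$, then
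\begin{equation*}
\begin{split}
Q-(s-1)&(dr-1)\\
&=(sr-d)^2+(s-1)(dr-s)>0,
\end{split}
\end{equation*}
and \eqref{Q} gives $\eta>(s-1)/(n-1)=1/(1+s)$.

(ii) Expanding again,
\begin{equation*}
\begin{split}
Q-(d-1)&(dr-1)\\
&=(r-1)\big(n(r+1)-d(d+1)\big).
\end{split}
\end{equation*}
When $2n\geq d(d+1)$ this is nonnegative, and it vanishes only at $r=1$. This proves the inequality and shows that equality requires a rank-1 measurement.

In that case $\E=\C$ and $\Gamma\tau=\tau$. The other $n-1$ eigenvalues of $\Gamma$ sum to $d-1$, and the largest of them is $\eta$. Equality therefore holds iff they coincide, that is, iff
\begin{equation*}
\Gamma_{ij}=\eta\,\delta_{ij}+\frac{1-\eta}{d}\,\tau_i\tau_j.
\end{equation*}
Since $\Gamma_{ii}=\tau_i^2=e_i$, the diagonal entries make all the $e_i$ equal. The other entries say that $\tr\Pi_i\Pi_j=(1-\eta)/d$, so we have an ETF. Conversely, the Gram matrix of an ETF is a combination of the identity and the all-ones matrix, so those $n-1$ eigenvalues coincide.
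\end{proof}

\begin{remark}
The last step shows that an ETF of any size has $\eta=(d-1)/(n-1)$. Applied to ETFs, Theorem~\ref{main} thus excludes $d^2-d+1<n<d^2$. This is the Singer--Zauner gap, recently proved by Fickus, Jasper and Mixon~\cite{FJM}. Theorem~\ref{main} shows that the gap in $\eta$ persists without equiangularity, equal weights or rank 1.

When $d-1$ is a prime power, Singer difference sets give an ETF with $n=d^2-d+1$~\cite{XZG}, and splitting an element into proportional pieces leaves $\E$ unchanged. In these dimensions the minimum of $\eta$ over all $n$-outcome measurements is therefore exactly $1/d$ throughout the range $d^2-d+1\leq n<d^2$.
\end{remark}

If $n$ is held fixed and the dimension grows, the bound of Theorem~\ref{outcomes}(i) improves by a factor that approaches 4 for large $n$. On an infinite-dimensional space, we define $\eta$ as the norm of $\E$ on the Hilbert--Schmidt operators.

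\begin{prop}\label{large}
For every measurement and every integer $L\geq1$,
\begin{equation}\label{AB}
\eta\geq\frac{4(1-1/L)^2}{(1+n^{1/4})^2}-\frac{n^L}{d}.
\end{equation}
In infinite dimension, $\eta\geq4/(1+n^{1/4})^2$, and the infimum of $\eta$ over $n$-outcome measurements is $(4+o(1))/\sqrt n$ as $n\to\infty$.
\end{prop}

This is an analogue, for positive Kraus operators, of the Alon--Boppana bound for mixtures of unitaries~\cite{Pisier,Hastings}. It is proved in Appendix B.

\section{Entropic Optimality}

Let $S$ be the von Neumann entropy and $D$ the relative entropy, both with natural logarithms. We write $\psi$ for a pure-state projector and use an overbar for the Haar average over $\psi$. Theorem 2 of~\cite{DS} states that, for a MIC, $\overline{S(\E(\psi))}$ is at most
\begin{equation}
S_*:=\log(d+1)-\frac{2\log2}{d+1},
\end{equation}
which is the value for a SIC. Conjecture 1 of that paper asserts that equality requires a SIC to exist, and its postscript sketches an argument for unbiased MICs with $d=2$. We settle the conjecture in all dimensions by computing the deficit exactly.

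\begin{theorem}\label{entropy}
Every measurement satisfies
\begin{equation}\label{deficit}
\begin{split}
S_*-\overline{S(\E(\psi))}
&=\overline{D\big(\E(\psi)\,\|\,\Es(\psi)\big)}+\frac{r-1}{d+1}\log2\\
&\geq\frac{\Tr\big[(\E-\Es)^2\big]}{d(d+1)}.
\end{split}
\end{equation}
A measurement with $n\leq d^2$ attains $S_*$ iff it is a SIC.
\end{theorem}
\begin{proof}
We have $\log\Es(\psi)=(\log2)\psi-\log(d+1)I$, and so
\begin{equation*}
\begin{split}
D\big(\E(\psi)\,\|\,\Es(\psi)\big)={}&\log(d+1)-S(\E(\psi))\\
&-(\log2)\tr\psi\E(\psi).
\end{split}
\end{equation*}
The second moment of the Haar measure is~\cite{Renes}
\begin{equation}\label{haar}
\overline{(\tr A\psi)(\tr B\psi)}=\frac{\tr A\tr B+\tr AB}{d(d+1)}.
\end{equation}
As in Lemma 1 of~\cite{DS}, it shows that $\tr\psi\E(\psi)=\sum_i(\tr K_i\psi)^2$ has average $(r+1)/(d+1)$. This proves the equality in \eqref{deficit}.

Put $\Phi=\E-\Es$. By Pinsker's inequality, the relative entropy is at least $\frac12\|\Phi(\psi)\|_1^2$. This is at least $\|\Phi(\psi)\|^2$, because $\Phi(\psi)$ is Hermitian and traceless. Expanding in an orthonormal Hermitian basis and using \eqref{haar} with $\Phi(I)=0$ gives
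\begin{equation*}
\overline{\|\Phi(\psi)\|^2}=\frac{\Tr\Phi^2}{d(d+1)},
\end{equation*}
which proves the inequality.

If $S_*$ is attained, then $\E=\Es$ and $\eps=0$. Theorem~\ref{main} forces $n\geq d^2$, and for $n=d^2$ Theorem~\ref{gram} shows that the measurement is a SIC. Conversely, a SIC has $\E=\Es$ and $r=1$, so its deficit is zero.
\end{proof}

\section{Conclusions}

The number of outcomes and one eigenvalue of the L\"uders channel suffice to recognize a SIC among all quantum measurements. The criterion tolerates error, and every incomplete measurement fails it by a margin that we have determined exactly. The identity behind this margin also accounts for two earlier gap theorems, one for mutually unbiased bases and one for equiangular tight frames.

Several questions remain. Theorem~\ref{gram} places a Gram matrix near that of a SIC, but it does not produce an exact SIC near the measurement, and we do not know whether that can be done uniformly in $d$. We also do not know how far below $d(d+1)/2$ outcomes Theorem~\ref{outcomes}(ii) extends. Finally, we have shown the constant 4 in Proposition~\ref{large} to be optimal only in infinite dimension, and it would be interesting to approach it with matrices.

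\appendix
\section*{Appendix A}

Here we prove Theorem~\ref{gram}. The bound on $r$ follows from \eqref{eps}, and in particular $r\leq2$. Put $t=1/(d+1)$, so that $1-t=td$, and consider the $d^2\times d^2$ matrix
\begin{equation*}
\Delta=\Gamma-t(I+\tau\tau^T).
\end{equation*}
Gram matrices of the form $t(I+\tau\tau^T)$ occur in the exact characterizations~\cite{AFZ,DS}. We will show first that $\Delta$ is small and then that $\tau$ is nearly constant.

We have $\tr\Gamma=d$, $\|\tau\|^2=dr$ and
\begin{equation*}
\tau^T\Gamma\tau=\|\C(I)\|^2\geq\frac{(\tr\C(I))^2}{d}=dr^2.
\end{equation*}
Expanding the square and using $1+r^2\geq2r$,
\begin{equation*}
\begin{split}
\|\Delta\|^2&\leq\tr\Gamma^2-td(1+t)(1+r^2)+2t^2dr\\
&\leq\tr\Gamma^2-2tdr.
\end{split}
\end{equation*}
Now insert \eqref{second} with $\eta=(1+\eps)t$. Since $\eps\leq1$,
\begin{equation}\label{Delta}
\|\Delta\|^2\leq\eps t(d-1)-(1-\eps)td(r-1)\leq\eps\,\frac{d-1}{d+1}.
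\end{equation}

Let $\sigma=\sqrt d\,\tau$. The diagonal entries $\Delta_{ii}=td\,\tau_i^2-t-f_i$ give
\begin{equation*}
\sigma_i^2=1+u_i+v_i,
\end{equation*}
where $u_i=(d+1)\Delta_{ii}$ and $v_i=(d+1)f_i\geq0$. If $\sigma_i\leq1$, then $1-\sigma_i\leq1-\sigma_i^2\leq|u_i|$. If $\sigma_i>1$, we use $\sigma_i^2\leq(1+|u_i|+\sqrt{v_i})^2$. In both cases $|\sigma_i-1|\leq|u_i|+\sqrt{v_i}$.

By \eqref{Delta}, $\sum_iu_i^2\leq\eps(d^2-1)$. By \eqref{eps}, $\sum_iv_i=(d+1)d(r-1)\leq\eps(d^2-1)$. Hence the all-ones vector $\one$ satisfies $\|\sigma-\one\|\leq2d\sqrt\eps$. As $\|\sigma\|=d\sqrt r$ and $\|\one\|=d$,
\begin{equation*}
\begin{split}
\|\sigma\sigma^T-\one\one^T\|&\leq(\|\sigma\|+\|\one\|)\,\|\sigma-\one\|\\
&\leq2(1+\sqrt2)\,d^2\sqrt\eps.
\end{split}
\end{equation*}
The target matrix in \eqref{grambound} is $\Gamma_{\rm SIC}=t(I+\one\one^T/d)$. Therefore
\begin{equation*}
\begin{split}
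\|\Gamma-\Gamma_{\rm SIC}\|&\leq\|\Delta\|+\frac td\,\|\sigma\sigma^T-\one\one^T\|\\
&\leq(3+2\sqrt2)\sqrt\eps\leq6\sqrt\eps.
\end{split}
\end{equation*}

If $\eps=0$, then $r=1$ and $\Gamma=\Gamma_{\rm SIC}$. The measurement is then rank-1 with $e_i=1/d$ and $\tr\Pi_i\Pi_j=1/(d+1)$ for $i\neq j$, so it is a SIC. Conversely, a SIC has $\E=\Es$ and hence $\eps=0$.

\section*{Appendix B}

Here we prove Proposition~\ref{large}. For the lower bound we compare the $K_i$ with operators on a full Fock space. The comparison is a form of Haagerup's Cauchy--Schwarz inequality~\cite{Haagerup}, and the operators are the usual Fock-space model of free Poisson variables.

Let $\mathcal F$ have an orthonormal basis $|w\rangle$ indexed by the finite words in $1,\ldots,n$, including the empty word. Define isometries $\ell_i|w\rangle=|iw\rangle$, so that $\sum_i\ell_i\ell_i^\dag\leq I$. With $b=n^{1/4}$, put
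\begin{equation*}
A_i=b^{1/2}\ell_i+b^{-1/2}I,\qquad B_i=A_iA_i^\dag.
\end{equation*}
Let $K_w$ be the product of the $K_i$ along the word $w$, and fix a unit vector $|\phi\rangle$ of the measured system. Define $T|w\rangle=L^{-1/2}K_w|\phi\rangle$ for words of length less than $L$, and $T|w\rangle=0$ otherwise. The rank of $T$ is at most $n^L$. Since $\sum_iK_i^2=I$, the words of each length less than $L$ contribute $1/L$ to $\|T\|^2$, and so $\|T\|=1$.

For words of length at most $L-2$ we have $T\ell_i|w\rangle=K_iT|w\rangle$, and for longer words $T\ell_i|w\rangle=0$. Using $\|x+y\|^2\geq4\,{\rm Re}\langle x,y\rangle$,
\begin{equation}\label{cross}
\begin{split}
\sum_i\tr T^\dag K_iTB_i&=\sum_i\|K_i^{1/2}TA_i\|^2\\
&\geq4\sum_i{\rm Re}\langle T\ell_i,K_iT\rangle\\
&=4(1-1/L).
\end{split}
\end{equation}
Take a singular value decomposition $T=\sum_\mu s_\mu|u_\mu\rangle\langle v_\mu|$, and set $X=(TT^\dag)^{1/2}$ and $Y=(T^\dag T)^{1/2}$. Both have Hilbert--Schmidt norm 1. The left side of \eqref{cross} equals
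\begin{equation*}
\sum_{i,\mu,\nu}s_\mu s_\nu\langle u_\mu|K_i|u_\nu\rangle\langle v_\nu|B_i|v_\mu\rangle,
\end{equation*}
so Cauchy--Schwarz gives
\begin{equation}\label{cs}
16(1-1/L)^2\leq\langle X,\E(X)\rangle\sum_i\|A_i^\dag YA_i\|^2.
\end{equation}
In the expansion
\begin{equation*}
A_i^\dag YA_i=b\,\ell_i^\dag Y\ell_i+\ell_i^\dag Y+Y\ell_i+Y/b,
\end{equation*}
the squared norms of the four terms, summed over $i$, are at most $b^2$, $1$, $1$ and $n/b^2$. By the triangle inequality, the sum in \eqref{cs} is at most $(b+2+\sqrt n/b)^2=4(1+n^{1/4})^2$. Thus
\begin{equation*}
\langle X,\E(X)\rangle\geq\frac{4(1-1/L)^2}{(1+n^{1/4})^2}.
\end{equation*}
In dimension $d$ the left side is at most $\eta+(\tr X)^2/d$, and $(\tr X)^2\leq{\rm rank}\,X\leq n^L$. This proves \eqref{AB}. In infinite dimension the left side is at most $\eta$, and we let $L\to\infty$.

For the upper bound, let $n\geq4$ and $m=\lfloor\sqrt n\rfloor$. Let $G$ be the free product of $m$ cyclic groups of order $m$, with generators $g_1,\ldots,g_m$, and let $\lambda$ be its left regular representation. The $m^2$ spectral projectors of the unitaries $\lambda(g_a)$, each divided by $m$, form a measurement. Its L\"uders channel is
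\begin{equation*}
\E(Y)=\frac1{m^2}\sum_{a=1}^m\sum_{k=0}^{m-1}\lambda(g_a^k)\,Y\,\lambda(g_a^k)^\dag.
\end{equation*}
Conjugation by $G$ permutes the matrix units freely, so it is a direct sum of copies of $\lambda$. Hence $m^2\eta$ is the operator norm of $\sum_{a,k}\lambda(g_a^k)=NN^T$, where $N$ is the incidence matrix between the elements of $G$ and the right cosets of the $m$ free factors. The incidence graph is the $m$-regular tree, so $N$ has operator norm $2\sqrt{m-1}$~\cite{Kesten}. Therefore
\begin{equation*}
\eta=\frac{4(m-1)}{m^2}=\frac{4+o(1)}{\sqrt n}.
\end{equation*}
Splitting one element into proportional pieces brings the number of outcomes to $n$ without changing $\E$.

\end{document}
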